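\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\square$\par\vspace{0.3cm}}

\title{\bf A short proof of the Hamilton path decomposition theorem for complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant, Hang and Herke showed that the edges of a complete multipartite graph of order $n>1$ and size $m$ can be partitioned into Hamilton paths precisely when $t=\frac m{n-1}$ is an integer and no degree exceeds $2t$. We give a short proof which has no case analysis and assumes only Petersen's $2$-factor theorem.
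\end{abstract}

Hamilton decompositions of complete graphs go back to Walecki (see \cite{Als}), and the complete multipartite graphs that decompose into Hamilton cycles were identified by Laskar and Auerbach \cite{LasAue} in 1976 as those that are regular of even degree. The question for Hamilton paths, where the parts may have many different sizes, was answered in 2017 by Bryant, Hang and Herke \cite{BryHanHer}. The purpose of this paper is to give a simpler proof of their theorem.

A Hamilton path on $n>1$ vertices has $n-1$ edges and uses at most two edges at each vertex. So a graph with $n$ vertices and $m$ edges can be decomposed into Hamilton paths only if $t=\frac m{n-1}$ is an integer and every degree is at most $2t$. As in \cite{BryHanHer}, a complete multipartite graph meeting these two requirements is called {\em admissible}. One example is the graph with parts of sizes $1,1,1,1,2,3$, for which $n=9$, $m=32$ and $t=4$. The theorem says that admissibility is also sufficient (see Theorem \ref{main}).

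Complete multipartite graphs are simple, but other graphs in this paper may have loops and parallel edges. Each edge consists of two {\em half-edges}, one at each end, and $\deg_G(x)$ is the number of half-edges of $G$ at $x$. A loop counts as a cycle, and so does a pair of parallel edges. We write $c(G)$ for the number of components of $G$. Two vertices $u$ and $v$ of a loopless graph are {\em twins} if every other vertex is joined to $u$ and to $v$ by equally many edges. In particular, twins have the same degree.

If $\cP$ is a partition of $V(G)$, then $G/\cP$ is obtained by merging each cell of $\cP$ into a single vertex. All edges are kept, and those inside a cell become loops. When just two vertices $u$ and $v$ are merged we write $G/uv$. A {\em factorisation} of $G$ is a list $F_1,\ldots,F_t$ of spanning subgraphs whose edge sets partition $E(G)$. We call it {\em good} if each $F_i$ is connected and $\deg_{F_i}(x)=\deg_G(x)/t$ for every vertex $x$. Thus, a good factorisation of a $2t$-regular graph into $t$ factors is a decomposition into Hamilton cycles.

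The proof runs as follows. We make an admissible graph $2t$-regular by adding one vertex, and then merge all parts of the same size. When the merged vertices are listed in order of part size, each one after the first sends at least $2t$ edges to its predecessors (Lemma \ref{count}). Petersen's theorem then gives a good factorisation of the merged graph (Lemma \ref{start}). Finally, a good factorisation can be recovered whenever merged twins are separated (Lemma \ref{lift}). We use this twice, first to separate the parts and then to separate the vertices within each part.

We now describe how this relates to earlier work. The extra vertex, the passage from part sizes to parts to vertices, and the use of Petersen's theorem after splitting vertices all come from \cite{BryHanHer}. There, connectivity is obtained from a spanning or almost spanning star of multiplicity $2t$ in the merged graph. Finding that star (Lemmas 4--6 of \cite{BryHanHer}) is the longest part of the argument, and involves many cases and a number of small graphs. The new point here is that no star is needed. It is enough for each merged vertex to be joined to {\em some} earlier one in every factor, and the edges required for this are supplied by a single inequality.

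Lemma \ref{exchange} is essentially Lemma 3 of \cite{BryHanHer}, where it is deduced from Bryant's theorem on almost regular edge colourings \cite{Bry} (also see \cite{BryMae}). We keep their idea of turning a chosen path or cycle into a path between the twins, and carry out the recolouring directly with two matchings. Lemma \ref{lift} belongs to the method of amalgamations of Hilton \cite{Hil} and Hilton and Rodger \cite{HilRod}, and is a special case of the detachment theorem of Bahmanian and Rodger \cite{BahRod}. Both lemmas are proved in full below. The only result we quote is the following, which holds with loops and parallel edges allowed.

\begin{lemma}\label{petersen}{\rm (Petersen \cite{Pet})}
For $t\geq 1$, every $2t$-regular graph has a factorisation into $t$ factors, each of which is $2$-regular.
\end{lemma}

From now on $t$ is a positive integer and every factorisation has $t$ factors. The next two lemmas are not specific to complete multipartite graphs.

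\begin{lemma}\label{exchange}
Let $u$ and $v$ be twins in a loopless graph $G$, and let $F_1,\ldots,F_t$ be a factorisation of $G$. Then $G$ has a factorisation $F'_1,\ldots,F'_t$ such that for each $i$,
\begin{itemize}
\item[$(1)$] $F'_i/uv=F_i/uv$;
\item[$(2)$] the degrees of $u$ and $v$ in $F'_i$ differ by at most $1$; and
\item[$(3)$] if $F_i/uv$ has a cycle through the merged vertex, then $u$ and $v$ lie in the same component of $F'_i$.
\end{itemize}
\end{lemma}

\proof
Give the edges of $F_i$ colour $i$, and let $D$ be the set of half-edges at $u$ or $v$. We define two matchings on $D$.
\begin{itemize}
\item The matching $M$ pairs the two halves of each edge joining $u$ and $v$. For every other vertex $x$, it pairs the half-edges at $u$ that lead to $x$ with the equally many half-edges at $v$ that lead to $x$.
\item The matching $N$ is built one colour at a time. If $F_i/uv$ has a cycle through the merged vertex, choose one such cycle $C_i$ and pair its two half-edges at that vertex. Then pair up the remaining members of $D$ of colour $i$, leaving at most one over.
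\end{itemize}
A union of two matchings has no odd cycle, so $D$ can be divided into two sets, each containing one member of every pair of $M$ and of $N$. Reattach the half-edges of one set to $u$ and those of the other to $v$, keeping all colours.

Since the pairs of $M$ are split between $u$ and $v$, no loop is created and any two vertices are joined by as many edges as before. So the result is again $G$, with new colour classes $F'_1,\ldots,F'_t$. Half-edges have moved only between $u$ and $v$, which gives (1). The pairs of $N$ are also split. This gives (2), and it makes the edges of $C_i$ into a path from $u$ to $v$, which gives (3).
\qed

\begin{lemma}\label{lift}
Let $G$ be a loopless graph whose degrees are positive multiples of $2t$, and let $\cP$ be a partition of $V(G)$ in which any two vertices of the same cell are twins. If $G/\cP$ has a good factorisation, then so does $G$.
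\end{lemma}

\proof
Since $G$ and $G/\cP$ have the same edges, $G$ has a factorisation $F_1,\ldots,F_t$ for which $F_1/\cP,\ldots,F_t/\cP$ is good. Among all such factorisations, choose one that minimises
\[
\Phi=\sum_{i=1}^t\ \sum_{x\in V(G)}\deg_{F_i}(x)^2
\]
and, subject to this, minimises $\sum_i c(F_i)$. We show that it is good.

Suppose Lemma \ref{exchange} is applied to two vertices $u$ and $v$ of one cell. By (1), each $F_i/\cP$ is unchanged, as are the sum of the degrees of $u$ and $v$ in $F_i$ and all its other degrees. Hence, by (2), $\Phi$ does not increase, and it decreases if the degrees of $u$ and $v$ in some $F_i$ differed by $2$ or more. So by minimality, the degrees in $F_i$ of the vertices of a cell differ by at most $1$. As $F_1/\cP,\ldots,F_t/\cP$ is good, the average of these degrees is the integer $\deg_G(x)/t$, where $x$ is any vertex of the cell. Therefore $\deg_{F_i}(x)=\deg_G(x)/t$ for all $i$ and $x$.

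Now suppose some $F_k$ is disconnected. Since $F_k/\cP$ is connected, some cell contains vertices $u$ and $v$ from different components of $F_k$. Apply Lemma \ref{exchange} to $u$ and $v$. In each $F_i/uv$ all degrees are positive and even, so there is a cycle through the merged vertex. By (3) and (1),
\[
c(F'_i)=c(F'_i/uv)=c(F_i/uv)\leq c(F_i)
\]
for every $i$, and the inequality is strict for $i=k$. Since $\Phi$ has not increased, this contradicts our choice.
\qed

For the next two lemmas, let $K$ be an admissible complete multipartite graph with $n>1$ vertices and $m=t(n-1)$ edges. Let $a_1<\cdots<a_s$ be the distinct sizes of its parts, and let $B_j$ be the union of the parts of size $a_j$. The {\em deficiency} of a vertex $x$ is the non-negative integer $2t-\deg_K(x)$, which equals $2t-n+a_j$ when $x\in B_j$. The deficiencies sum to $2tn-2m=2t$. So if we add a vertex $\infty$, and join it to each vertex of $K$ by as many edges as the deficiency of that vertex, then we obtain a loopless $2t$-regular graph $K^+$. Put $B_{s+1}=\{\infty\}$ and $\B=\{B_1,\ldots,B_{s+1}\}$.

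\begin{lemma}\label{count}
For $j=2,\ldots,s+1$, at least $2t$ edges of $K^+$ join $B_j$ to $B_1\cup\cdots\cup B_{j-1}$.
\end{lemma}

\proof
For $j=s+1$ these are the $2t$ edges at $\infty$, so let $2\leq j\leq s$. Put $\ell=|B_1\cup\cdots\cup B_{j-1}|$, $b=|B_j|$ and $h=n-\ell-b$. Then $\ell\geq 1$ and $b\geq a_j\geq 2$, and the number of edges in question is $\ell b$.

Deficiency increases strictly with part size, so it is at least $1$ on $B_j$ and at least $2$ on the $h$ vertices in larger parts. Hence $2t\geq b+2h$. Also, $K$ is not complete, so $2t=\frac{2m}{n-1}<n$ and hence $2t\leq \ell+b+h-1$. Subtracting the first bound from twice the second gives
\[
2t\ \leq\ 2\ell+b-2\ =\ \ell b-(\ell-1)(b-2)\ \leq\ \ell b,
\]
as required.
\qed

\begin{lemma}\label{start}
The graph $K^+/\B$ has a good factorisation.
\end{lemma}

\proof
The vertex $B_j$ of $K^+/\B$ has degree $2t|B_j|$. Split it into $|B_j|$ vertices of degree $2t$ by sharing out its half-edges. For $j\geq 2$, Lemma \ref{count} allows us to do this so that one of the new vertices, say $x_j$, receives only half-edges that lead to $B_1,\ldots,B_{j-1}$. The choices for different $j$ involve disjoint sets of half-edges, so they do not conflict.

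Factorise the resulting $2t$-regular graph by Lemma \ref{petersen}, and undo the splitting. Each factor now has degree $2|B_j|$ at $B_j$. For $j\geq 2$ it had an edge at $x_j$, so it joins $B_j$ to one of $B_1,\ldots,B_{j-1}$. Thus it contains a path from every vertex to $B_1$, and is connected.
\qed

\begin{theorem}\label{main}{\rm (Bryant, Hang and Herke \cite{BryHanHer})}
Let $K$ be a complete multipartite graph with $n>1$ vertices and $m$ edges, and let $t=\frac m{n-1}$. Then $K$ has a decomposition into Hamilton paths if and only if $t$ is an integer and every vertex of $K$ has degree at most $2t$.
\end{theorem}

\proof
We have already seen that the conditions are necessary, so let $K$ be admissible. If $m=0$ the empty decomposition suffices, and we may therefore assume $t\geq 1$. Let $\A$ be the partition of $V(K^+)$ consisting of the parts of $K$ together with $\{\infty\}$.

The graph $K^+/\A$ is loopless and its degrees are positive multiples of $2t$. Any two parts of $K$ of the same size $a$ are twins in $K^+/\A$, since each is joined to a third part $A$ by $a|A|$ edges and to $\{\infty\}$ by $a(2t-n+a)$ edges. Merging the parts of $K$ of equal size turns $K^+/\A$ into $K^+/\B$. So by Lemmas \ref{start} and \ref{lift}, $K^+/\A$ has a good factorisation.

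Any two vertices in the same part of $K$ are twins in $K^+$, so a second application of Lemma \ref{lift} gives a good factorisation of $K^+$. Its factors are connected and $2$-regular, and hence are Hamilton cycles of $K^+$. Deleting $\infty$ from each of them leaves a decomposition of $K$ into $t$ Hamilton paths.
\qed

\end{document}
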